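\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rone}{\mathcal{R}_1}
\newcommand{\Rtwo}{\mathcal{R}_2}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\epsilon=\varepsilon

\newtheorem{result}{Result}
\newtheorem{lemma}[result]{Lemma}
\newtheorem{definition}[result]{Definition}
\newenvironment{remarks}{\par\vspace{1ex}\noindent\textbf{Remarks.}
\begin{itemize}\setlength\itemsep{0pt}}{\end{itemize}}

\title{Effective potential and outlying eigenvalues of matrices multiplied by
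rotationally invariant random non-Hermitian ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the product $\A\B$ of a deterministic or random $N\times N$ matrix
$\A$ and an independent rotationally invariant matrix $\B$, neither of them
assumed normal. Bousseyroux and Potters described its spectrum by replica
equations that involve unspecified branches of two transforms $\Rone$ and
$\Rtwo$. We replace these equations by one explicit potential $Q$, a minimum over
three real variables. We prove that, off a finite set, $Q$ lies above the
logarithmic potential $\Phi$ of the limiting Brown measure and touches it exactly
on the limiting spectrum. The gap is a large deviation rate: beyond the outer
boundary, the probability that $\A\B$ has an eigenvalue near $z$ decays like
$e^{-N(Q(z)-\Phi(z))}$.
\end{abstract}

\section{Introduction}

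A large random matrix raises two questions of different precision: where its
eigenvalues typically lie, and how unlikely it is to find one elsewhere. For
Hermitian sums and products, free probability answers the first \cite{VDN}. The
second can be approached by tilting with spherical integrals \cite{GH}. This was
done for sums of randomly rotated matrices in \cite{GM20}, for sums and products
in the physics literature in \cite{MP}, and for Gaussian polynomials in
\cite{GHR}.

For non-Hermitian matrices the limiting object is the Brown measure \cite{Brown}.
It is known explicitly in the bi-invariant case \cite{HL,GKZ} and in a number of
examples \cite{BL}. It can also be approached through operator-valued
subordination \cite{BSS} or diagrammatic expansions \cite{BJN}. Bousseyroux and
Potters \cite{BPmult} recently treated the product $\A\B$, where $\B$ has the same
law as $\mathbf U\B\mathbf U^*$ for every unitary $\mathbf U$. Using replicas and
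the transforms of \cite{BPR}, they obtained a closed system for the Stieltjes
transform and equations for the spectral boundaries; sums are treated in
\cite{BPadd}. Their derivation is heuristic, and it does not say which branches of
the transforms should be used. As they point out, it produces curves that contain
the boundary without deciding which of these curves are really edges.

Much less is known about the second question. The simplest case is a Coulomb gas
in a potential $Q$. There the limiting measure solves an obstacle problem
\cite{HM}, and moving one eigenvalue to $z$ costs $Q(z)$ minus the logarithmic
potential of the others. For the Ginibre ensemble this gives
\begin{equation}
I(z)=|z|^2-1-\log|z|^2,\qquad |z|>1.
\end{equation}
Rates of this kind have been established for Ginibre matrices \cite{XZ}, elliptic
Ginibre matrices \cite{BLO} and classes of matrices with i.i.d.\ entries
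\cite{Han}. Rank-one deformations of Ginibre matrices are studied in \cite{Fyo}.
For generic ensembles with density $e^{-N\Tr W(\mathbf M,\mathbf M^*)}$, it is
conjectured in \cite{BPphase} that the rate is obtained by analytic continuation
of the bulk potential, and spherical integrals are proposed there as a possible
route. We know of no rate function for a product with an arbitrary non-normal
factor.

In this paper, we show that the Coulomb-gas picture holds for $\A\B$, although no
joint eigenvalue density is available. We construct a potential $Q$ from one
function attached to $\A$ and one attached to $\B$. It determines the limiting
spectrum and, under a mild condition on atoms, the Brown measure. No branch has to
be chosen, and the system of \cite{BPmult} reappears as a stationarity condition.
The potential also gives the exponential rate of outlying eigenvalues, hence the
probability that a typically stable linear system is unstable. In an example, this
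rate has a phase transition that analytic continuation would miss.

Our method is to compute in two ways the probability that a random vector is an
approximate eigenvector. The idea comes from the spherical tilting of
\cite{GH,GM20}, and Han \cite{Han} uses a closely related weighting by the residual
for i.i.d.\ matrices. Two questions are outside our scope. We do not treat the
self-overlap formula of \cite{BPmult}. Nor do we prove that the empirical
eigenvalue distribution converges to the Brown measure (see \cite{CKMYZ} for
Gaussian polynomials), and none of our proofs uses this convergence.

\section{Main result}

We first fix the notation and recall the equations to be replaced. We write
$\langle x,y\rangle=\sum\bar x_iy_i$ and $|x|^2=x^*x$. The inequality $x>0$ means
that $x$ is positive and invertible. The limits of $\A$ and $\B$ are elements $a,b$
of a unital $C^*$-algebra with a faithful tracial state $\tau$. The Brown measure
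$\mu$ of $ab$ is carried by the spectrum $\spec(ab)$ and is defined by
\begin{equation}
\Phi(z):=\tau\log|z-ab|^2=\int\log|z-w|^2\,d\mu(w).
\end{equation}
Its Stieltjes transform is $\mathfrak g=\partial_z\Phi$, and
$\pi\mu=\partial_{\bar z}\mathfrak g$.

The main result of \cite{BPmult} states that one should solve
\begin{equation}\label{BP}
G=\Rone\,\tau[a^*aW^{-1}],\qquad E=\tau[(z-\Rtwo a)^*aW^{-1}],\qquad
W=|z-\Rtwo a|^2-\Rone^2\,a^*a,
\end{equation}
where $\Rone,\Rtwo$ are appropriate branches of the transforms of $\B$ at $(G,E)$,
and that then
\begin{equation}\label{BPg}
\mathfrak g(z)=\tau[(z-\Rtwo a)^*W^{-1}].
\end{equation}
(We put adjoints on the left, which does not change these traces.)

We shall use a different object. For a matrix $\mathbf M$ and a unit vector $v$,
let
\begin{equation}
Y_{\mathbf M}(v)=\bigl(\langle v,\mathbf Mv\rangle,\ \dist(\mathbf Mv,\C v)\bigr)
\in\HH:=\C\times[0,\infty).
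\end{equation}
Up to a change of coordinates, the range of $Y_{\mathbf M}$ is the Davis--Wielandt
shell of $\mathbf M$ \cite{Davis}. What matters here is how its volume is
distributed.

\begin{definition}
Let $\A$ and $\B$ be independent, with $\B$ rotationally invariant and $\A$ possibly
deterministic. The pair is \emph{admissible} if the following conditions hold as
$N\to\infty$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item There are $*$-free non-scalar $a,b$ such that, for every $*$-polynomial $P$,
$\frac1N\Tr P(\A,\B)\to\tau P(a,b)$ and $\|P(\A,\B)\|\to\|P(a,b)\|$ in probability.
\item There is a positive function $c(R)$, tending to infinity with $R$, with the
following property. If $\PP((\A,\B)\in\mathcal G_N)\to1$ and $R>0$, then
$\PP(\dist_{\rm HS}((\A,\B),\mathcal G_N)\ge R)\le e^{-c(R)N}$ for large $N$. Here
the Hilbert--Schmidt norm is not normalized.
\item If $v$ is an independent uniform unit vector, then $Y_\A(v)$ and $Y_\B(v)$
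satisfy large deviation principles at speed $N$, with good rate functions $J_\A$
and $J_\B$.
\end{enumerate}
\end{definition}

Section~\ref{ensembles} verifies these conditions and gives $J$ explicitly. It
covers arbitrary strongly convergent deterministic matrices, their Haar
conjugates, and shifted elliptic and bi-invariant matrices.

\begin{definition}
For $z\neq0$ and $(\beta,q)\in\HH$ with $q>0$, put $r^2=|\beta|^2+q^2$ and
\begin{equation}\label{defQ}
\mathcal Q(z;\beta,q)=J_\A\Bigl(\frac{z\bar\beta}{r^2},\frac{|z|q}{r^2}\Bigr)
+J_\B(\beta,q)+\log\frac{|z|^2q^2}{r^2}.
\end{equation}
Put $\mathcal Q=+\infty$ when $q=0$. The \emph{effective potential} is
$Q(z)=\inf_{\HH}\mathcal Q(z;\cdot)$.
\end{definition}

Finally, let $m_a(\alpha)$ be the mass at $0$ of the law of $|a-\alpha|$, that is,
the trace of the kernel of $a-\alpha$. The \emph{exceptional set} is
\begin{equation}
\X=\{0\}\cup\{\alpha\beta:\ m_a(\alpha)+m_b(\beta)\ge1\}.
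\end{equation}
It is finite, and its non-zero points belong to $\spec(ab)$
(Appendix~\ref{reminder}). It reduces to $\{0\}$ if $m_a$ or $m_b$ vanishes
identically.

\begin{result}\label{main}
Let $(\A,\B)$ be admissible. On $\C\setminus\X$, the function $\Phi$ is finite and
$Q$ is lower semicontinuous. Put $I=Q-\Phi$ and let $z\notin\X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $I(z)\ge0$, with equality if and only if $z\in\spec(ab)$.
\item For $S\subset\HH$, let $P_N(z,\epsilon,S)$ be the probability that some unit
vector $x$ satisfies $\|(z-\A\B)x\|\le\epsilon$ and $Y_\B(x)\in S$. Then
\begin{align}
\lim_{\epsilon\to0}\liminf_{N\to\infty}\frac1N\log P_N(z,\epsilon,S)
&\ge\Phi(z)-\inf_S\mathcal Q(z;\cdot)&&\text{if $S$ is open},\label{low}\\
\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac1N\log P_N(z,\epsilon,S)
&\le\Phi(z)-\inf_S\mathcal Q(z;\cdot)&&\text{if $S$ is closed}.\label{up}
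\end{align}
\item Suppose that $z$ lies in a connected component $\Omega$ of
$\C\setminus\spec(ab)$. If $\Omega$ is bounded, suppose also that $I(z)=\infty$ or
$I(z)<\sup_{\Omega\setminus\X}I$. Then
\begin{equation}\label{eig}
\lim_{\delta\to0}\lim_{N\to\infty}\frac1N\log
\PP\bigl(\A\B\text{ has an eigenvalue in }D(z,\delta)\bigr)=-I(z),
\end{equation}
where $\lim_N$ may be read as $\liminf$ or as $\limsup$.
\end{enumerate}
\end{result}

The proof is given in Appendices~\ref{derivation} and~\ref{true}.

\begin{remarks}
\item The two factors play symmetric roles. Writing
$(\beta,q)=(tw_2,\sqrt{1-t^2}\,|w_2|)$ gives
\begin{equation}\label{sym}
Q(z)=\inf_{\substack{w_1w_2=z\\0\le t<1}}
\Bigl[J_\A\bigl(tw_1,\sqrt{1-t^2}|w_1|\bigr)+J_\B\bigl(tw_2,\sqrt{1-t^2}|w_2|\bigr)
+\log\bigl((1-t^2)|z|^2\bigr)\Bigr].
\end{equation}
An eigenvector is stretched by $|w_2|$ and turned through an angle $\arccos t$ by
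$\B$. It is then stretched by $|w_1|$ and turned back by $\A$.
\item Part (ii) also has content inside the spectrum. Let $V$ be an open set
containing the minimizers of $\mathcal Q(z;\cdot)$. By Lemma~\ref{compact}, the
infimum outside $V$ is strictly larger than $Q(z)$. So, except with exponentially
small probability, \emph{every} unit eigenvector $x$ whose eigenvalue is close
enough to $z$ satisfies $Y_\B(x)\in V$.
\item The upper bound in \eqref{eig} holds for all $z\notin\X$. The lower bound
passes to limits of points where $I<\sup_{\Omega\setminus\X}I$. Hence the only case
left open off the spectrum is the interior of a plateau on which $I$ attains a
finite maximum over a hole.
\end{remarks}

\section{Applications}

In this section $(\A,\B)$ is admissible.

\subsection{The spectral density}

By Result~\ref{main}, on the interior of $\spec(ab)\setminus\X$ one has
$\mathfrak g=\partial_zQ$ and $\pi\mu=\partial_z\partial_{\bar z}Q$ in the sense of
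distributions. The next result shows that $Q$ alone also locates this set.

\begin{result}\label{obstacle}
The function $\Phi$ is continuous on $\C\setminus\X$. If $\mu(\X)=0$, then $\Phi$ is
the largest subharmonic function $\psi$ on $\C$ such that $\psi\le Q$ on
$\C\setminus\X$ and $\psi(z)\le\log|z|^2+O(1)$ at infinity.
\end{result}

\begin{remarks}
\item This is the obstacle problem for a Coulomb gas in the potential $Q$
\cite{HM}. Off $\X$, its coincidence set is $\spec(ab)$. The proof is in
Appendix~\ref{appobstacle}.
\item The condition $\mu(\X)=0$ holds if $\X=\{0\}$ and $\tau\log|a|$, $\tau\log|b|$
are finite, because $\Phi(0)$ is then finite.
\item A variational formula for the logarithmic potential of a free additive
convolution on the real line is given in \cite{CBG}.
\end{remarks}

\subsection{Spectral boundaries}

Near infinity, $\Phi$ is determined by the moments $\tau((ab)^n)$. Comparing its
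harmonic continuation with $Q$ decides whether a candidate curve is an edge.

\begin{result}\label{boundary}
Let $\mathcal U\subset\C\setminus\X$ be open and connected. Let $\Phi_0$ be harmonic
on $\mathcal U$ and equal to $\Phi$ on a non-empty open subset of
$\mathcal U\setminus\spec(ab)$. If $Q>\Phi_0$ on $\mathcal U$, then $\mathcal U$ does
not meet $\spec(ab)$, and $I=Q-\Phi_0$ on $\mathcal U$. Moreover, every point
$z\in\partial\mathcal U\setminus\X$ at which $\Phi_0$ tends to $Q(z)$ belongs to
$\spec(ab)$.
\end{result}

\begin{proof}
Let $\mathcal V$ be a component of $\mathcal U\setminus\spec(ab)$ meeting the given
open set. Then $\Phi=\Phi_0$ on $\mathcal V$ by harmonicity, and on its closure in
$\mathcal U$ by continuity. On this closure $Q>\Phi$, so the closure avoids the
spectrum. Thus $\mathcal V$ is open and closed in $\mathcal U$, and
$\mathcal V=\mathcal U$. At a boundary point as in the statement, continuity gives
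$\Phi(z)=Q(z)$.
\end{proof}

\begin{result}\label{radius}
Let $\varrho(\A\B)$ be the spectral radius of $\A\B$, and let $x$ exceed the spectral
radius of $ab$. Then
\begin{equation}
\liminf_{N\to\infty}\frac1N\log\PP(\varrho(\A\B)>x)\ge-\inf_{|z|>x}I(z),\qquad
\limsup_{N\to\infty}\frac1N\log\PP(\varrho(\A\B)\ge x)\le-\inf_{|z|\ge x}I(z).
\end{equation}
The same holds for the largest real part of the eigenvalues, with $\Re z$ in place
of $|z|$, provided that $x>0$ and $x>\max\Re\spec(ab)$.
\end{result}

\begin{proof}
The sets involved avoid $\X$ and lie in the unbounded component of
$\C\setminus\spec(ab)$. The lower bound therefore follows from \eqref{eig}. For the
upper bound, Lemma~\ref{conc}(a) reduces us to a compact set, which we cover by
finitely many of the discs in \eqref{eig}.
\end{proof}

\subsection{Relation with the transforms $\Rone$ and $\Rtwo$}

Let $\A$ be deterministic, and put $\mathcal K(\beta,q)=J_\B(\beta,q)+\log q^2$. To
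each $\rho>0$ in $C^*(1,a)$ with $\tau(\rho a^*a)=1$ we associate
\begin{equation}\label{trial}
\beta=z\,\tau(\rho a^*),\qquad q^2=|z|^2\tau(\rho)-|\beta|^2 .
\end{equation}
Since $a$ is not scalar, $q>0$. Applying \eqref{Jrho} below to $\rho/\tau(\rho)$ in
\eqref{defQ} gives
\begin{equation}\label{trialbound}
Q(z)\le\mathcal K(\beta,q)-\tau\log\rho .
\end{equation}

\begin{result}\label{stationary}
Suppose that equality holds in \eqref{trialbound} for some $\rho$, that $\mathcal K$
is $C^1$ near the corresponding point $(\beta,q)$, and that
$\kappa:=\partial\mathcal K/\partial(q^2)\neq0$ there. Define
\begin{equation}\label{dict}
E=\partial_\beta\mathcal K,\qquad G^2=|E|^2+\kappa^2q^2-\kappa,\qquad
\Rone=\frac G\kappa,\qquad\Rtwo=\beta-\frac{\bar E}\kappa .
\end{equation}
Then the system \eqref{BP} holds. If $Q$ is differentiable at $z$, then $\partial_zQ$
is the right-hand side of \eqref{BPg}.
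\end{result}

\begin{remarks}
\item The proof is in Appendix~\ref{appstat}. The regularity assumed here is not
needed in any other result.
\item The following computation explains the notation and is not used elsewhere.
In \cite{BPR}, $\Rone=\partial_G\mathcal H$ and $\Rtwo=2\partial_E\mathcal H$ for an
annealed spherical integral $\mathcal H$. For $G>|E|$, Laplace's method expresses
$2\mathcal H(G,E)$ as the supremum over $(\beta,x,y)$ of
\[
2\Re(E\beta)+2x\sqrt{G^2-|E|^2}+\log y^2-\mathcal K\bigl(\beta,\sqrt{x^2+y^2}\bigr).
\]
At a smooth maximum, with $q^2=x^2+y^2$, stationarity and differentiation in
$(G,E)$ give exactly \eqref{dict}. So the variables $(\beta,q)$ parametrize the
transforms in a single-valued way, and the minimization selects the branch.
\end{remarks}

\section{Examples}

\subsection{Basic random matrix ensembles}\label{ensembles}

For $c_0,c_2\in\R$ and $c_1\in\C$, write
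\[
W=c_0+c_1a+\bar c_1a^*+c_2a^*a,\qquad
W(\alpha,p)=c_0+2\Re(c_1\alpha)+c_2(|\alpha|^2+p^2).
\]

\begin{lemma}\label{det}
Let $\mathbf D$ be deterministic and converge strongly to $a$, in the sense of
\textup{(H1)}. Then $\mathbf D$ and its Haar conjugate
$\mathbf U\mathbf D\mathbf U^*$ satisfy \textup{(H3)} with
\begin{equation}\label{Jdet}
J(\alpha,p)=\sup\bigl\{\tau\log W+1-W(\alpha,p):\ c_0,c_1,c_2\text{ such that }W>0\bigr\}.
\end{equation}
Moreover, if $\rho>0$ belongs to $C^*(1,a)$ and $\tau(\rho)=1$, then
\begin{equation}\label{Jrho}
J(\alpha,p)\le-\tau\log\rho\qquad\text{for }\ \alpha=\tau(\rho a),\quad
|\alpha|^2+p^2=\tau(\rho a^*a).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{appdet}. We add two families.

\paragraph{Shifted elliptic matrices.}
Let $\mathbf E_\gamma=\sqrt{(1+\gamma)/2}\,\mathbf H_1+i\sqrt{(1-\gamma)/2}\,\mathbf H_2$,
where $|\gamma|<1$ and $\mathbf H_1,\mathbf H_2$ are independent GUE matrices with
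entry variance $1/N$. The Ginibre matrix is $\mathbf G=\mathbf E_0$. By invariance we
may take $v$ to be the first basis vector. Then $\beta$ is Gaussian and $q^2$ is an
independent Gamma variable. For $c+\sigma\mathbf E_\gamma$ with $\sigma>0$, this gives
\begin{equation}\label{Jell}
J(\beta,q)=\frac1{\sigma^2}\Bigl[\frac{(\Re(\beta-c))^2}{1+\gamma}
+\frac{(\Im(\beta-c))^2}{1-\gamma}+q^2\Bigr]-1-\log\frac{q^2}{\sigma^2}.
\end{equation}
For $c=0$ and $\sigma=1$, \eqref{dict} returns the known transforms $\Rone=G$ and
$\Rtwo=\gamma E$. For two Ginibre factors, \eqref{sym} gives $Q=2|z|-2$, in agreement
with the Coulomb gas of \cite{AB}.

\paragraph{Shifted bi-invariant matrices.}
Let $\B=c+\mathbf U\mathbf D\mathbf V$, where $\mathbf U,\mathbf V$ are independent Haar
unitaries and $\mathbf D$ has a non-zero strong limit. The vector $(\B-c)v$ has a
uniform direction, independent of its length. By \eqref{proj} and the contraction
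principle, $J_\B(\beta,0)=\infty$ and, for $q>0$,
\begin{equation}
J_\B(\beta,q)=\log\frac{\ell^2}{q^2}+\inf_{|\alpha|^2+p^2=\ell^2}J_{\mathbf D}(\alpha,p),
\qquad\ell^2=|\beta-c|^2+q^2 .
\end{equation}

Now choose $\A$ and $\B$ independently from these models, with $\B$ rotationally
invariant. Suppose that the deterministic matrices involved converge strongly as a
family, and that $a,b$ are not scalar. Then the pair is admissible. Indeed, adding
independent GUE or Haar matrices to a strongly convergent family preserves strong
convergence, with free limits \cite{Male,CM}; this gives (H1). The pair is also a
Lipschitz function of independent GUE and Haar matrices. Their joint law satisfies
a logarithmic Sobolev inequality with constant $O(1/N)$ (see \cite{MM} for the
unitary group). This gives (H2) with $c(R)$ proportional to $R^2$.

\subsection{Product by a shifted Ginibre matrix}

\begin{result}\label{fish}
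Let $\A$ be deterministic with a non-scalar strong limit $a$, and let
$\B=1+\sigma\mathbf G$. For $z\ne0$,
\begin{equation}\label{Qfish}
Q(z)=\sup_{s:\,W_s>0}\Bigl[\tau\log W_s-\frac s{\sigma^2}\Bigr],\qquad
W_s=|z-a|^2+s\,a^*a .
\end{equation}
Let $f(z)=\tau(|a(z-a)^{-1}|^2)$, and let $\mathcal U$ be the unbounded component of
$\{z\notin\spec(a)\cup\{0\}:f(z)<\sigma^{-2}\}$. Then $\mathcal U$ does not meet
$\spec(ab)$, its boundary points outside $\spec(a)\cup\{0\}$ belong to $\spec(ab)$,
and on $\mathcal U$
\begin{equation}\label{Ifish}
I(z)=\sup_s\Bigl[\tau\log\bigl(1+s|a(z-a)^{-1}|^2\bigr)-\frac s{\sigma^2}\Bigr].
\end{equation}
\end{result}

\begin{remarks}
\item The curve $f=\sigma^{-2}$ is the boundary of type 1 in \cite{BPmult}. When $a$
has the Marchenko--Pastur law, it is the fish-shaped curve drawn there.
\end{remarks}

\begin{proof}
Here $\X=\{0\}$ and $\mathcal K=y/\sigma^2-1+\log\sigma^2$, where $y=|\beta-1|^2+q^2$.
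At the point $(\alpha,p)=(z\bar\beta,|z|q)/r^2$ one has
$W_s(\alpha,p)=|z|^2(y+s)/r^2$. Taking $W=r^2W_s/(\sigma^2|z|^2)$ in \eqref{Jdet}
gives $\mathcal Q\ge\tau\log W_s-s/\sigma^2$. This is one inequality in \eqref{Qfish}.

For the other, apply \eqref{trialbound} to $\sigma^2\rho$. For every $s$ and every
$\rho>0$ with $\tau(\rho a^*a)=\sigma^{-2}$, we get
\begin{equation}\label{fishtrial}
Q(z)\le\tau(\rho W_s)-1-\tau\log\rho-s/\sigma^2 .
\end{equation}
The condition $W_s>0$ defines an interval $(s_0,\infty)$. On it,
$\chi(s)=\tau(a^*aW_s^{-1})$ is continuous, and $\chi(s)\le1/s$ for $s>0$. If
$\chi(s)=\sigma^{-2}$ for some $s$, we take $\rho=W_s^{-1}$.

Otherwise $\chi<\sigma^{-2}$ throughout. The element $W_{s_0}\ge0$ is not invertible,
so there are functions $\pi\ge0$ of $W_{s_0}$ with $\tau(\pi)=1$ and
$\tau(\pi W_{s_0})$ arbitrarily small. Since $z\neq0$, the Cauchy--Schwarz inequality
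keeps $\tau(\pi a^*a)$ away from zero, and we may renormalize so that
$\tau(\pi a^*a)=1$. With $\rho=W_s^{-1}+(\sigma^{-2}-\chi(s))\pi$, the right-hand side
of \eqref{fishtrial} is at most
\[
\tau\log W_s-s/\sigma^2+\sigma^{-2}\bigl(\tau(\pi W_{s_0})+s-s_0\bigr).
\]
The last term can be made arbitrarily small, which proves \eqref{Qfish}.

Since $\tau(b^k)=1$ for all $k$, freeness gives $\tau((ab)^n)=\tau(a^n)$. Hence $\Phi$
equals $\Phi_0=\tau\log|z-a|^2$ near infinity. Off $\spec(a)$, multiplicativity of
the Fuglede--Kadison determinant shows that $Q-\Phi_0$ is the supremum in
\eqref{Ifish}. The function maximized there is concave and vanishes at $s=0$, with
slope $f(z)-\sigma^{-2}$. So the supremum is zero exactly when $f(z)=\sigma^{-2}$,
and Result~\ref{boundary} applies.
\end{proof}

\subsection{A phase transition outside the cardioid}

\begin{result}\label{cardioid}
Let $\A=1+\sigma\mathbf G_1$ and $\B=1+\sigma\mathbf G_2$, with independent Ginibre
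matrices. Let $\lambda_0$ be the positive root of
$\lambda(\lambda-\sigma^2)=2(|z|+\Re z)$, and put $\lambda=\max(1,\lambda_0)$. For
$z\ne0$,
\begin{equation}\label{Qcard}
Q(z)=\frac{1-2\Re z+(\lambda-1)^2}{\sigma^2}-\lambda+\log(\sigma^2\lambda).
\end{equation}
Let $\mathcal U$ be the unbounded component of the complement of the curve
\begin{equation}\label{curve}
|z-1|^2=\sigma^2(1+|z|),
\end{equation}
with the origin removed. Then $I=Q-\log|z-1|^2>0$ on $\mathcal U$, and the non-zero
boundary points of $\mathcal U$ belong to $\spec(ab)$.
\end{result}

\begin{remarks}
\item The curve \eqref{curve} is the one predicted in \cite{BJN,BPmult}.
\item If $\sigma<1$, then $\lambda=1$ inside the parabola $2(|z|+\Re z)=1-\sigma^2$.
There $Q=(1-2\Re z)/\sigma^2-1+\log\sigma^2$, which is strictly smaller than the
expression with $\lambda=\lambda_0$. So the rate is not analytic across the parabola.
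The continuation rule conjectured in \cite{BPphase} for another class of ensembles
therefore does not extend to the whole exterior for this product.
\item The transition is a symmetry breaking. The minimizers in \eqref{sym} satisfy
$|w_1|=|w_2|$ outside the parabola and $|w_1|\neq|w_2|$ inside it.
\end{remarks}

\begin{proof}
Put $x_j=|w_j|^2-2t\Re w_j+1$. By \eqref{sym} and \eqref{Jell}, we must minimize
\begin{equation}\label{bracket}
\frac{x_1+x_2}{\sigma^2}-2+\log\frac{\sigma^4}{1-t^2}.
\end{equation}
Write $w_{1,2}=\sqrt z\,e^{\pm(\xi+i\phi)}$ and $u^2=(|z|+\Re z)/2$. The maximum of
$\Re(w_1+w_2)$ over $\phi$ is $2y$, where $y^2=u^2+|z|\sinh^2\xi$. At this maximum,
\[
x_1+x_2=2-2\Re z+4y^2-4ty .
\]
For fixed $y$, the best $t$ satisfies $2y=\lambda t$, where
$\lambda:=\sigma^2/(1-t^2)$. Then $4y^2=\lambda(\lambda-\sigma^2)$, and \eqref{bracket}
becomes the right-hand side of \eqref{Qcard}. The constraint $y^2\ge u^2$ reads
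$\lambda\ge\lambda_0$, and $\lambda_0\ge\sigma^2$. The derivative in $\lambda$ is
$(\lambda-1)(2/\sigma^2-1/\lambda)$, so the minimum is at $\max(1,\lambda_0)$.

Let $e,e'$ be unit vectors in $\C^2$ with $\langle e,e'\rangle=t$. Then
$x_1=\|w_1e-e'\|^2$ and $x_2=\|w_2e'-e\|^2$, and Hadamard's inequality gives
$x_1x_2\ge(1-t^2)|z-1|^2$. Together with $x_j/\sigma^2-1\ge\log(x_j/\sigma^2)$, this
shows that $Q\ge\log|z-1|^2$.

Equality forces $x_1=x_2=\sigma^2$ and $|z-1|^2=\sigma^2\lambda$ at a minimizer.
Inserting this in \eqref{Qcard} gives $\lambda=1+|z|$, so $z$ lies on \eqref{curve}.
Conversely, on this curve $\lambda_0=1+|z|$ and \eqref{Qcard} gives equality. Finally
$\tau((ab)^n)=1$ for all $n$, so Result~\ref{boundary} applies with
$\Phi_0=\log|z-1|^2$.
\end{proof}

\appendix
\section{Appendices}

\subsection{Reminder on uniform vectors and concentration}\label{reminder}

Let $v$ be uniform on the unit sphere of $\C^N$, let $x$ be a fixed unit vector, and
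let $W>0$ be a matrix. We use three classical facts. First,
$W^{-1/2}v/\|W^{-1/2}v\|$ has density $\det W\,\langle v,Wv\rangle^{-N}$ with respect
to the law of $v$. This density has mass one, so for $c>0$
\begin{equation}\label{markov}
\PP(\langle v,Wv\rangle\le c)\le c^N/\det W .
\end{equation}
Second, the projection of $v$ on $x^\perp$ is uniform in the unit ball of $x^\perp$.
In particular,
\begin{equation}\label{proj}
\PP\bigl(1-|\langle x,v\rangle|^2\le s\bigr)=s^{N-1},\qquad 0\le s\le1 .
\end{equation}
Third, spherical caps satisfy
\begin{equation}\label{cap}
\frac1N\log\PP(\|v-x\|\le s)\longrightarrow\log\bigl(s^2(1-s^2/4)\bigr),\qquad0<s<1 .
\end{equation}

We call a sequence $\nu_N$ \emph{negligible} if $\frac1N\log\nu_N\to-\infty$.

\begin{lemma}\label{conc}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $L$ there is $K$ such that
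$\PP(\max(\|\A\|,\|\B\|)>K)\le e^{-LN}$ for large $N$.
\item Property \textup{(H2)} holds for the matrix $\A\B$, with another function $c$.
\item Let $\mathbf M$ be $\A$, $\B$ or $\A\B$, with limit $m$. For $\zeta\in\C$ and
$s,\eta>0$, the probability that $\frac1N\log\det(|\mathbf M-\zeta|^2+s)$ differs from
$\tau\log(|m-\zeta|^2+s)$ by more than $\eta$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1), we may include a bound $K_0$ on both norms in the definition of
$\mathcal G_N$. A pair within distance $R$ of $\mathcal G_N$ has norms at most $K_0+R$.
Its product is within Hilbert--Schmidt distance $R(2K_0+R)$ of the product of a pair
in $\mathcal G_N$. This gives (a) and (b). The function
$M\mapsto\frac1N\log\det(|M-\zeta|^2+s)$ is $(Ns)^{-1/2}$-Lipschitz, and it converges in
probability by (H1). Taking $R$ arbitrarily large gives (c).
\end{proof}

We also record the properties of $\X$. We work in the von Neumann algebra generated
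by $a$ and $b$. If $\alpha_1,\dots,\alpha_k$ are distinct, then
$\prod_{i<k}(a-\alpha_i)$ vanishes on the span of the first $k-1$ kernels and is a
non-zero scalar on the last one. The kernels are therefore independent, and
$\sum_\alpha m_a(\alpha)\le1$. As $a$ is not scalar, $\max m_a<1$, and the same holds
for $b$. The condition $m_a(\alpha)+m_b(\beta)\ge1$ thus bounds both masses from
below, so $\X$ is finite.

Two non-zero free projections whose traces add up to at least one have a product of
norm one \cite[Section 3.6]{VDN}. Hence, for such a pair $(\alpha,\beta)$, there are
unit vectors $\xi_n\in\ker(b-\beta)$ with $(a-\alpha)\xi_n\to0$. It follows that
$\alpha\beta\in\spec(ab)$.

\subsection{Derivation of Result \ref{main}, parts (i) and (ii)}\label{derivation}

Fix $z\notin\X$ and put $\T=z-\A\B$. Let $\Phi_s=\tau\log(|z-ab|^2+s)$, which decreases
to $\Phi(z)$ as $s\downarrow0$. With $v$ an independent uniform unit vector, define
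\begin{equation}
\Pi_N(\epsilon,S)=\PP\bigl(\|\T v\|\le\epsilon,\ Y_\B(v)\in S\bigr).
\end{equation}
Let $S_\epsilon$ be the closed $\epsilon^{1/3}$-neighbourhood of $S$. We estimate
$\Pi_N$ in two ways.

\paragraph{Averaging first over the vector.}
Fix the matrices and let $0<\epsilon<1$. By \eqref{markov},
\begin{equation}\label{volup}
\PP_v(\|\T v\|\le\epsilon)\le(\epsilon^2+\epsilon^3)^N/\det(|\T|^2+\epsilon^3).
\end{equation}

Conversely, suppose that $\|\T x\|\le\epsilon^2$ for a unit vector $x$. Put
$W=|\T|^2+\epsilon$, and let $y$ be the projection of $v$ on $x^\perp$. On the ellipsoid
$\langle y,Wy\rangle\le(\epsilon-\epsilon^2)^2$ we have $\|y\|^2\le\epsilon$ and
$\|\T v\|\le\epsilon^2+\|\T y\|\le\epsilon$. This ellipsoid lies in the unit ball of
$x^\perp$. The compression of $W$ to $x^\perp$ has determinant
$\langle x,W^{-1}x\rangle\det W\le\epsilon^{-1}\det W$. So the ellipsoid has probability
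at least
\begin{equation}\label{vollow}
\epsilon\,(\epsilon-\epsilon^2)^{2N-2}/\det W\ge
(\epsilon-\epsilon^2)^{2N}/\det(|\T|^2+\epsilon).
\end{equation}
On it, $v$ is within $\sqrt{2\epsilon}$ of $x$ up to a phase. Both coordinates of
$Y_\B$ are phase invariant and $2\|\B\|$-Lipschitz, the second because it equals
$\min_{|\lambda|\le\|\B\|}\|(\B-\lambda)v\|$. Hence
$|Y_\B(v)-Y_\B(x)|\le4\|\B\|\sqrt\epsilon$.

We now average over the matrices and use Lemma~\ref{conc}. Fix $L,\eta>0$. For
$\epsilon$ small enough in terms of $L$, and $N$ large,
\begin{align}
\epsilon^{-2N}\Pi_N(\epsilon,S)&\le
P_N(z,\epsilon,S)\,(1+\epsilon)^Ne^{-N(\Phi_{\epsilon^3}-\eta)}+\nu_N,\label{U}\\
\epsilon^{-2N}\Pi_N(\epsilon,S_\epsilon)&\ge
\bigl(P_N(z,\epsilon^2,S)-2e^{-LN}\bigr)(1-\epsilon)^{2N}e^{-N(\Phi_\epsilon+\eta)},\label{L}
\end{align}
where $\nu_N$ is negligible.

\paragraph{Averaging first over the matrices.}
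Conjugating both matrices by the same independent Haar unitary changes neither
$\Pi_N$ nor the laws in (H3). It keeps them independent and makes both rotationally
invariant. We assume that this has been done.

Write $Y_\B(v)=(\beta,q)$ and $\B v=r_2u$, where $r_2^2=|\beta|^2+q^2$ and $u$ is a unit
vector. The case $r_2=0$ does not contribute when $\epsilon<|z|$. Write
$\A u=\alpha u+pe$, with $e\perp u$ a unit vector, and put $r_1^2=|\alpha|^2+p^2$.
Conditionally on $(\B,v)$, the invariance of $\A$ shows that $(\alpha,p)$ has the law
in (H3), and that $e$ is independent of it and uniform on the unit sphere of
$u^\perp$. In particular $y=(\alpha,p,\beta,q)$ satisfies a large deviation principle
with good rate function $J_\A+J_\B$.

We have $zv=(z\bar\beta/r_2)u+(|z|q/r_2)e'$, where $e'\perp u$ is a unit vector
determined by $(\B,v)$. Therefore $\|\A\B v\|=r_1r_2$ and
\begin{equation}\label{decomp}
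\|\T v\|^2=|d|^2+\|h_2e'-h_1e\|^2,\qquad
d=\frac{z\bar\beta}{r_2}-r_2\alpha,\quad h_1=r_2p,\quad h_2=\frac{|z|q}{r_2}.
\end{equation}
The conditions $d=0$ and $h_1=h_2$ say that $(\alpha,p)$ is the argument of $J_\A$ in
\eqref{defQ}. The last term of \eqref{defQ} is then $\log h_2^2$.

Let $S$ be open. Take such a point $y$ with $(\beta,q)\in S$ and $h_1=h_2=h>0$. On a
small neighbourhood of $y$ we have $(\beta,q)\in S$, $|d|+|h_1-h_2|\le\epsilon^2$ and
$h_1\le h+\epsilon$. There, $\|\T v\|\le\epsilon$ as soon as
$\|e-e'\|\le(\epsilon-\epsilon^2)/(h+\epsilon)$. By \eqref{cap} and the large deviation
lower bound,
\begin{equation}\label{annlow}
\liminf_{\epsilon\to0}\liminf_{N\to\infty}\frac1N
\log\bigl(\epsilon^{-2N}\Pi_N(\epsilon,S)\bigr)\ge-\inf_S\mathcal Q(z;\cdot).
\end{equation}

For the upper bound, let $0\le\epsilon<|z|/2$ and consider the closed set
\[
\mathcal F(z,\epsilon)=\bigl\{y\in\HH^2:\ \bigl|r_1r_2-|z|\bigr|\le\epsilon,\
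|d|\le\epsilon,\ |h_1-h_2|\le\epsilon\bigr\}.
\]
On it, put $h=\max(h_1,h_2,\epsilon)$, so that $h\le2|z|$. If $\|\T v\|\le\epsilon$, then
$y\in\mathcal F(z,\epsilon)$. Moreover $h_1e$ is within $\epsilon$ of $\C e'$, and
$h_2e'$ is within $\epsilon$ of $\C e$. Hence
$1-|\langle e,e'\rangle|^2\le\epsilon^2/h^2$. By \eqref{proj} in dimension $N-1$, this
has conditional probability $(\epsilon/h)^{2(N-2)}$.

The function equal to $\log(\epsilon^2/h^2)$ on a closed subset of
$\mathcal F(z,\epsilon)$ and to $-\infty$ elsewhere is upper semicontinuous and
non-positive. Varadhan's upper bound \cite[Lemma 4.3.6]{DZ} thus gives, for
$\epsilon>0$,
\begin{equation}\label{annup}
\limsup_{N\to\infty}\frac1N\log\bigl(\epsilon^{-2N}\Pi_N(\epsilon,S_\epsilon)\bigr)
\le-\inf\bigl\{J_\A+J_\B+\log h^2:\ y\in\mathcal F(z,\epsilon),\ (\beta,q)\in S_\epsilon\bigr\}.
\end{equation}

To let $\epsilon\to0$, we must exclude the regime $h\to0$, which corresponds to a
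common eigenvector of $\A$ and $\B$. This is where $\X$ enters.

\begin{lemma}\label{compact}
Let $z_n\to z\notin\X$, $0\le\epsilon_n\to0$ and $y_n\in\mathcal F(z_n,\epsilon_n)$, with
$h=h(n)>0$. Suppose that
\[
\ell=\liminf_n\bigl[J_\A(\alpha_n,p_n)+J_\B(\beta_n,q_n)+\log h(n)^2\bigr]<+\infty .
\]
Then a subsequence of $(\beta_n,q_n)$ converges to a point $(\beta,q)$ with $q>0$ and
$\mathcal Q(z;\beta,q)\le\ell$.
\end{lemma}

\begin{proof}
We first show that, for $s>0$ and $s\ge p^2$,
\begin{equation}\label{coercive}
J_\A(\alpha,p)\ge\tau\log\bigl(1+|a-\alpha|^2/s\bigr)-\log2 .
\end{equation}
The event $\|(\A-\alpha)v\|^2<s+\eta$ says that $Y_\A(v)$ lies in a certain open
neighbourhood of $(\alpha,p)$. By \eqref{markov} and Lemma~\ref{conc}(c), its
probability is at most
\[
\exp N\bigl[\log(2s+\eta)-\tau\log(|a-\alpha|^2+s)+\eta\bigr],
\]
up to a negligible term. Comparing with the lower bound in (H3) and letting
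$\eta\to0$ gives \eqref{coercive}. The same inequality holds for $\B$.

Pass to a subsequence along which the bracket tends to $\ell$. Suppose that
$\theta_n:=2h(n)/|z|$ tends to zero along a further subsequence. For large $n$ we have
$p_n\le\theta_nr_{1,n}$ and $q_n\le\theta_nr_{2,n}$. Thus $|\alpha_n|/r_{1,n}\to1$ and
$|\beta_n|/r_{2,n}\to1$. Multiplying $d$ by $\beta_n/r_{2,n}$ shows that
$\alpha_n\beta_n\to z$. Extracting again, we may assume that $\alpha_n\to\alpha_*$ and
$\beta_n\to\beta_*=z/\alpha_*$ in the Riemann sphere. Put $m_a(\infty)=m_b(\infty)=0$.

We claim that \eqref{coercive}, with $s=\theta_n^2r_{1,n}^2$, gives
\begin{equation}\label{growth}
\liminf_n\frac{J_\A(\alpha_n,p_n)}{\log\theta_n^{-2}}\ge1-m_a(\alpha_*).
\end{equation}
If $\alpha_*=\infty$, this holds because $|a-\alpha_n|^2/r_{1,n}^2\to1$ in norm. If
$\alpha_*$ is finite, then $r_{1,n}$ is bounded and the law of $|a-\alpha_n|$ converges
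weakly to that of $|a-\alpha_*|$. The lower limit in \eqref{growth} is then at least
the mass given by the latter law to $(\delta,\infty)$, for every $\delta>0$. Letting
$\delta\to0$ proves the claim.

The same bound holds for $\B$. Since $z\notin\X$ and $a,b\neq0$, we have
$m_a(\alpha_*)+m_b(\beta_*)<1$. So $J_\A+J_\B+\log\theta_n^2\to+\infty$, which
contradicts $\ell<\infty$.

Hence $h(n)$ stays away from zero, and $J_\A+J_\B$ is bounded along the subsequence.
The rate functions are good, so we may extract a limit $y$. It lies in
$\mathcal F(z,0)$ and has $h_1=h_2>0$. Lower semicontinuity gives
$\mathcal Q(z;\beta,q)\le\ell$.
\end{proof}

Taking $\epsilon_n=0$ in the lemma shows that the infimum of $\mathcal Q(z;\cdot)$ over a
closed set is attained unless it is $+\infty$. It also shows that $Q>-\infty$ and that
$Q$ is lower semicontinuous on $\C\setminus\X$. Applying the lemma to near-minimizers in
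\eqref{annup} gives, for closed $S$,
\begin{equation}\label{annup2}
\limsup_{\epsilon\to0}\limsup_{N\to\infty}\frac1N
\log\bigl(\epsilon^{-2N}\Pi_N(\epsilon,S_\epsilon)\bigr)\le-\inf_S\mathcal Q(z;\cdot).
\end{equation}

\paragraph{Conclusion.}
Combine \eqref{L} with \eqref{annup2}, and let $\epsilon\to0$, $\eta\to0$ and
$L\to\infty$. This proves \eqref{up}, with right-hand side $-\infty$ if
$\Phi(z)=-\infty$.

By (H1), the smallest singular value $s_{\min}(\T)$ converges in probability to
$s_*=\min\spec|z-ab|$. Because $\tau$ is a faithful trace, left-invertible elements are
invertible, so $s_*=0$ exactly when $z\in\spec(ab)$. In that case
$P_N(z,\epsilon,\HH)\to1$, and \eqref{up} forces $\Phi(z)\ge Q(z)>-\infty$. Off the
spectrum, $\Phi$ is obviously finite. Now \eqref{U} and \eqref{annlow} give \eqref{low},
which completes (ii).

For $S=\HH$, both limits in (ii) equal $-I(z)$. Hence $I\ge0$, and $I=0$ on the
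spectrum. If $s_*>0$, apply Lemma~\ref{conc}(b) with
$\mathcal G_N=\{M:s_{\min}(z-M)\ge3s_*/4\}$ and $R=s_*/4$. It shows that
$P_N(z,s_*/2,\HH)$ is exponentially small, so $I(z)>0$. This proves (i). \qed

\subsection{Derivation of Result \ref{main}, part (iii)}\label{true}

An eigenvalue in $D(z,\delta)$ implies $s_{\min}(\T)\le\delta$, so the upper bound follows
from (ii). The converse implication is false for general non-normal matrices. We show
that it holds here, outside an event of smaller exponential order. The argument uses
the finite-rank determinant familiar from the study of outliers \cite{Tao}.

We may assume $I(z)<\infty$. There is $z_0\in\Omega\setminus\X$ with $I(z_0)>I(z)$. For
bounded $\Omega$ this is the hypothesis. For unbounded $\Omega$ it holds because $I$
tends to infinity at infinity, by (ii) and Lemma~\ref{conc}(a). Take $\delta$ small, and
choose a connected open set $\Omega'$, relatively compact in $\Omega$, that contains
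$z_0$ and $D(z,\delta)$.

The function $w\mapsto s_{\min}(w-\A\B)$ is $1$-Lipschitz, so it converges uniformly on
$\Omega'$ in probability. Thus, for some $K$, the matrix $\A\B$ belongs with probability
tending to one to
\[
\mathcal G_N=\bigl\{M_0:\ \|M_0\|\le K,\ \|(w-M_0)^{-1}\|\le K\text{ for all }w\in\Omega'\bigr\}.
\]
By Lemma~\ref{conc}(b) and by (ii) at $z_0$, there are $R,\epsilon_0>0$ such that the two
conditions
\begin{equation}\label{good}
\dist_{\rm HS}(\A\B,\mathcal G_N)<R,\qquad s_{\min}(z_0-\A\B)>\epsilon_0
\end{equation}
fail with probability at most $e^{-N(I(z)+\eta)}$, for some $\eta>0$ and large $N$. On the
other hand, for every $\epsilon>0$, part (ii) and monotonicity in $\epsilon$ give
\[
\PP(s_{\min}(\T)\le\epsilon)\ge e^{-NI(z)-o(N)}.
\]
It remains to find $\epsilon$, independent of $N$, such that \eqref{good} and
$s_{\min}(\T)\le\epsilon$ force an eigenvalue in $D(z,\delta)$.

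Write $M=\A\B=M_0+\Delta$, with $M_0\in\mathcal G_N$ and $\|\Delta\|_{\rm HS}<R$. Let $F$ be
the part of the singular value decomposition of $\Delta$ with singular values above
$1/(2K)$. It has norm at most $R$ and rank at most $k=\lceil4K^2R^2\rceil$. On $\Omega'$,
the matrix $M_1=M-F$ satisfies $\|(w-M_1)^{-1}\|\le2K$ and $\|w-M_1\|\le K'$, for a
constant $K'$. Put
\[
\Theta(w)=(w-M_1)^{-1}(w-M)=1-(w-M_1)^{-1}F,\qquad f(w)=\det\Theta(w).
\]
The function $f$ is holomorphic on $\Omega'$, and its zeros are eigenvalues of $M$. At
most $2k$ singular values of $\Theta$ differ from $1$, and all of them are at most
$C=1+2KR$. Moreover,
\[
s_{\min}(w-M)/K'\le s_{\min}(\Theta(w))\le2K\,s_{\min}(w-M).
\]
Consequently
\begin{equation}
|f|\le C^{2k}\ \text{ on }\Omega',\qquad|f(z_0)|\ge\min(1,\epsilon_0/K')^{2k},\qquad
|f(z)|\le2KC^{2k}\epsilon .
\end{equation}

If no $\epsilon$ worked, we would obtain functions $f_n$ satisfying the first two bounds,
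with no zero in $D(z,\delta)$ and with $f_n(z)\to0$. By Montel's theorem they would have a
limit point. By Hurwitz's theorem this limit would vanish on $D(z,\delta)$, hence on all
of $\Omega'$. This contradicts the bound at $z_0$. \qed

\subsection{Derivation of Result \ref{obstacle}}\label{appobstacle}

The function $\Phi$ is upper semicontinuous, and it is harmonic off
$\Sigma=\operatorname{supp}\mu$. Let $\zeta\in\Sigma\setminus\X$. This point is not isolated
in $\Sigma$, because $\Phi(\zeta)$ is finite. The continuity principle
\cite[Theorem 3.1.3]{Ran} states that the lower limit of $\Phi$ at $\zeta$ equals its lower
limit along $\Sigma$. Near $\zeta$ we have $\Phi=Q$ on $\Sigma$, and $Q$ is lower
semicontinuous. So $\Phi$ is continuous at $\zeta$.

The function $\Phi$ itself satisfies the conditions imposed on $\psi$. Let $\psi$ be any
such function, and put $u=\max(\psi-\Phi,0)$ on $\C\setminus\X$. Then $u$ is upper
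semicontinuous and non-negative. It vanishes on $\spec(ab)\setminus\X$ and is subharmonic
off the spectrum. It is therefore subharmonic on $\C\setminus\X$. It is also bounded near
infinity.

Near $\zeta\in\X$ we have $u\le C-\Phi$ for a constant $C$. The mean of $\Phi$ on the circle
of centre $\zeta$ and radius $r$ is $\int\log\max(r,|w-\zeta|)^2d\mu(w)$. This is
$o(\log(1/r))$, since $\mu(\{\zeta\})=0$. The sub-mean inequality on $D(z,|z-\zeta|/2)$ and
the positivity of $u$ then give $u(z)=o(\log(1/|z-\zeta|))$. Applying the maximum principle
to $u+\eta\log|z-\zeta|$ and letting $\eta\to0$ shows that $u$ is bounded near $\zeta$.

A bounded subharmonic function on the complement of a finite set is constant
\cite[Section 3.6]{Ran}. The set $\spec(ab)\setminus\X$ is not empty, since $\mu(\X)=0$.
Hence $u=0$. Thus $\psi\le\Phi$ off $\X$, and everywhere by subharmonicity. \qed

\subsection{Derivation of Result \ref{stationary}}\label{appstat}

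The element $\rho$ minimizes the right-hand side of \eqref{trialbound}. Vary it in a
self-adjoint direction $x\in C^*(1,a)$ with $\tau(xa^*a)=0$. By \eqref{trial},
\[
\delta\beta=z\tau(xa^*),\qquad\delta(q^2)=|z|^2\tau(x)-2\Re(\bar\beta\,\delta\beta).
\]
Since $E-\kappa\bar\beta=-\kappa\overline{\Rtwo}$, it follows that
$\delta\mathcal K=\kappa\,\tau(x|z-\Rtwo a|^2)$. The variation of $\tau\log\rho$ is
$\tau(x\rho^{-1})$. Hence, for some real multiplier $s$,
\[
\rho^{-1}=\kappa W,\qquad W=|z-\Rtwo a|^2+s\,a^*a .
\]
Multiplying by $\rho$ and taking the trace gives
\[
1=\kappa\bigl(q^2+|\beta-\Rtwo|^2+s\bigr)=\kappa\bigl(q^2+|E|^2/\kappa^2+s\bigr).
\]
Thus $s=-G^2/\kappa^2=-\Rone^2$. Next,
\[
\tau(a^*aW^{-1})=\kappa,\qquad
\tau\bigl((z-\Rtwo a)^*aW^{-1}\bigr)=\kappa(\bar\beta-\overline{\Rtwo})=E,
\]
and these are the equations \eqref{BP}.

Finally, keep $\rho$ fixed and vary $z$. The inequality \eqref{trialbound} holds nearby,
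with equality at $z$, so its two sides have the same derivative. This gives
\[
\partial_zQ=E\,\tau(\rho a^*)+\kappa\bigl(\bar z\,\tau(\rho)-\bar\beta\,\tau(\rho a^*)\bigr)
=\tau\bigl((z-\Rtwo a)^*W^{-1}\bigr).\qquad\qed
\]

\subsection{Proof of Lemma \ref{det}}\label{appdet}

The law of $Y(v)$ is the same for $\mathbf D$ and for its Haar conjugate. We use the
coordinates $y=(\Re\alpha,\Im\alpha,|\alpha|^2+p^2)\in\R^3$ and put
$k=(\Re a,\Im a,a^*a)$. Then $y=\langle v,k_Nv\rangle$, where $k_N$ is the same triple for
$\mathbf D$. The function $J$ of \eqref{Jdet} is a supremum of affine functions of $y$, so
it is lower semicontinuous.

If $W>0$, strong convergence shows that the corresponding matrix $W_N$ is positive for
large $N$, and that $\frac1N\log\det W_N\to\tau\log W$. By \eqref{markov} and
$\log c\le c-1$, small balls around $y$ have exponential rate at least
$\tau\log W+1-W(y)$, up to an error that vanishes with their radius. Since the variable is
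bounded, this proves the large deviation upper bound.

For the lower bound, let $\rho>0$ belong to $C^*(1,a)$, with $\tau(\rho)=1$. By density we
may assume that $\rho$ is a self-adjoint polynomial in $a,a^*$. Let $\rho_N$ be the same
polynomial in $\mathbf D,\mathbf D^*$. Consider the law of
$v=\rho_N^{1/2}g/\|\rho_N^{1/2}g\|$, where $g$ is a standard complex Gaussian vector. Under
it, $y\to\tau(\rho k)$ and $\langle v,\rho_N^{-1}v\rangle\to1$ in probability. The uniform
law has density $\det\rho_N\,\langle v,\rho_N^{-1}v\rangle^N$ with respect to this law. So
every neighbourhood of $\tau(\rho k)$ has probability at least $e^{N\tau\log\rho-o(N)}$.
Together with the upper bound, this proves \eqref{Jrho}.

It also proves the large deviation lower bound with the function
\[
\tilde J(y)=\inf\{-\tau\log\rho:\ \rho>0,\ \tau(\rho)=1,\ \tau(\rho k)=y\},
\]
and hence with its lower semicontinuous envelope. The function $\tilde J$ is convex and
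non-negative, so this envelope is the biconjugate $\tilde J^{**}$. It remains to check that
$\tilde J^{**}\le J$.

For $\theta\in\R^3$, put $x=\theta\cdot k$ and $\lambda=\max\spec(x)$. We claim that
\begin{equation}\label{legendre}
\tilde J^*(\theta)=\sup_\rho\bigl[\tau(\rho x)+\tau\log\rho\bigr]
\ge\inf_{s>\lambda}\bigl[s-1-\tau\log(s-x)\bigr].
\end{equation}
The two cases below are the two phases of the rank-one spherical integral \cite{GM05}.

If $\tau((s-x)^{-1})=1$ for some $s>\lambda$, take $\rho=(s-x)^{-1}$. Otherwise
$\tau((s-x)^{-1})<1$ for all $s>\lambda$. In that case take $s=\lambda+\eta$ and
$\rho=(s-x)^{-1}+\pi$. Here $\pi\ge0$ is a continuous function of $x$, supported in
$[\lambda-\eta,\lambda]$ and normalized so that $\tau(\rho)=1$; it exists because $\tau$ is
faithful. Then $\tau(\rho x)\ge s-1-2\eta$ and $\tau\log\rho\ge-\tau\log(s-x)$. Letting
$\eta\to0$ proves \eqref{legendre}.

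Writing $W=s-\theta\cdot k$, we conclude that
\[
\tilde J^{**}(y)\le\sup_{W>0}\bigl[\tau\log W+1-W(y)\bigr]=J(y).
\]
Finally, the lower bound and the boundedness of the variable show that $J=+\infty$ outside
a bounded set, so $J$ is a good rate function. \qed

\end{document}
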